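\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pb}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{\mathbb{V}ar}
\DeclareMathOperator{\Cov}{\mathbb{C}ov}
\DeclareMathOperator{\Corr}{\mathbb{C}orr}

\title{A short proof of the temporal correlation bounds\\
for the inverse-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu, Sepp\"al\"ainen and Shen determined, up to constant factors, the
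correlation between the free energies of the inverse-gamma polymer at two
times, starting from the droplet initial condition. We give a short proof of
their four bounds, valid for every pair of distinct times. An elementary
covariance inequality for ordered random variables takes the place of their
barrier and resampling construction. The bounds for nearby times then follow
from the same covariance estimate by orthogonal projection. The three free
energy estimates that we need are derived in full from the Burke property,
which is the only result about the model that we quote.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Universality and the time correlation problem}

A growing interface in the Kardar--Parisi--Zhang (KPZ) class fluctuates by
order $N^{1/3}$ at time $N$, and it forgets its past slowly. For growth from a
single point, Ferrari and Spohn \cite{FS} predicted two power laws. The
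correlation between the heights at times $r$ and $N$ should be of order
$(r/N)^{1/3}$ when $r\ll N$, and should differ from $1$ by order
$(1-r/N)^{2/3}$ when $r$ is close to $N$.

\subsection{Earlier results and methods}

For exponential last-passage percolation these predictions were confirmed by
Ferrari and Occelli \cite{FO} and by Basu and Ganguly \cite{BG}. Corwin, Ghosal
and Hammond \cite{CGH} proved them for the KPZ equation by means of the KPZ line
ensemble. Basu, Sepp\"al\"ainen and Shen \cite{BSS} proved them for the
inverse-gamma polymer of \cite{S}, and their theorems are our subject. Other
initial conditions are treated in \cite{BGZ,BS}.

The hardest part of \cite{BSS} is the lower bound for distant times. Following
\cite{BG}, the authors condition on a barrier of small weights that confines
the polymer to a thin rectangle. They then resample the rectangle block by
block to show that the confined free energy has a large variance. This calls
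for estimates on transversal fluctuations, constrained and interval-to-line
free energies, extrema over boxes, and the nonrandom fluctuation. They also
quote a lower bound for the right tail \cite[Proposition 3.7]{BSS}, which rests
either on the Tracy--Widom limit or on announced work of Emrah, Janjigian and
Xie.

\subsection{The approach of this paper}

None of these ingredients is assumed here. Cut the polymer of length $N$ at
the point $(r,r)$. Let $F$ be the free energy of the whole, $S$ that of the
shorter piece, and $T$ that of the longer piece. Then $S$ and $T$ are
independent and $S\le F-T$. Because of this ordering, the FKG inequality gives,
for every level $t$,
\begin{equation}\label{idea}
\Cov(S,F)\ \ge\ \E\big[(S-t)_+\big]\;\E\big[(t-(F-T))_+\big].
\end{equation}
If the shorter piece has length $n$, one choice of $t$ makes both factors of
order $n^{1/3}$. This is the hard bound for distant times. For nearby times,
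Bessel's inequality $\Corr(T,F)^2\le1-\Corr(S,F)^2$ turns the same estimate
into the required upper bound.

Besides this reduction, two steps differ from the earlier proof. We bound
$F-T$ directly by two stationary free energies, without locating the polymer
at time $r$ (Section \ref{s:local}). We also extract the lower bound for the
right tail from the stationary model (Section \ref{s:right}), so that no limit
theorem is used.

The following ideas are borrowed. The closest precedent for \eqref{idea} is
\cite{CGH}, where the lower bound for distant times also comes from positive
association and the chance of an unusually high value at the earlier time; see
Section 8 there. Inequality \eqref{idea} can be read as Hoeffding's covariance
formula restricted to a quadrant, and such a restriction, justified by FKG, is
used in \cite{BBF}. Comparison with stationary models was applied to the
two-time problem in \cite{FO}. Lemma \ref{l:mgf} is the identity of Rains
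\cite{R} with the proof of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS1},
who used it for exit point bounds in \cite{EJS2}. Polymer versions appear in
\cite{LS1,X}, and \cite{EJS1,LS1} derive from it lower bounds for the right
tail of stationary models. Our left tail estimate follows the strategy of
Emrah, Georgiou and Ortmann \cite{EGO}, adapted to polymers in \cite{LS2,BSS}.
Random walk comparison and stepping back are standard devices, and both occur
in \cite{BSS}.

\subsection{Organization of the paper}

Section \ref{s:main} states the theorems. Section \ref{s:prelim} lists three
free energy estimates and sets up the stationary polymer. The first estimate is
proved in Section \ref{s:local} and the other two in Section \ref{s:tails}.
Section \ref{s:proof} deduces the theorems and can be read right after Section
\ref{s:est}. Two elementary lemmas are proved in the appendices. Apart from
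textbook inequalities, including FKG for product measures, the only result
used without proof is Theorem \ref{t:burke}.

\section{Main results}\label{s:main}

Fix $\mu>0$. Let $\{Y_\bz\}_{\bz\in\Z^2}$ be independent weights with density
$\Gamma(\mu)^{-1}y^{-\mu-1}e^{-1/y}$ on $(0,\infty)$. For $\bu\le\bv$
coordinatewise, the partition function is
\[
Z_{\bu,\bv}=\sum_{\gamma:\,\bu\to\bv}\ \prod_{\bz\in\gamma\setminus\{\bu\}}Y_\bz ,
\]
where $\gamma$ runs over the up-right lattice paths from $\bu$ to $\bv$ and an
empty product equals $1$. Its logarithm is the free energy. The constants below
are positive and depend only on $\mu$.

\begin{theorem}\label{t:large}
There are $C_1,C_2$ such that for all integers $r,N$ with $N/2\le r<N$,
\[
1-C_1\Big(\frac{N-r}{N}\Big)^{2/3}
\le\Corr\big(\log Z_{(0,0),(r,r)},\log Z_{(0,0),(N,N)}\big)
\le1-C_2\Big(\frac{N-r}{N}\Big)^{2/3}.
\]
\end{theorem}

\begin{theorem}\label{t:small}
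There are $C_3,C_4$ such that for all integers $r,N$ with $1\le r\le N/2$,
\[
C_3\Big(\frac rN\Big)^{1/3}
\le\Corr\big(\log Z_{(0,0),(r,r)},\log Z_{(0,0),(N,N)}\big)
\le C_4\Big(\frac rN\Big)^{1/3}.
\]
\end{theorem}

These are Theorems 2.1 and 2.2 of \cite{BSS}, without the requirement that $r$
and $N-r$ exceed a large constant.

\section{Preliminaries on the polymer model}\label{s:prelim}

\subsection{Notation}

Let $\Psi_k=(\log\Gamma)^{(k+1)}$. \emph{From now on every weight is multiplied
by $e^{\Psi_0(\mu/2)}$.} This shifts each free energy by a constant and leaves
the correlations unchanged. Its purpose is to remove the linear term from the
estimates.

Let $\wt Z_{\bu,\bv}=Y_\bu Z_{\bu,\bv}$ be the partition function that counts
both endpoints, and put $G(\bx)=\wt Z_{(1,1),\bx}$ for
$\bx=(x_1,x_2)\in\Z^2_{>0}$. An integer $n$ in place of a point means $(n,n)$,
as in $Z_{r,N}$ and $G(n)$. We write $|\bx|=x_1+x_2$, and call
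$\bx\in\Z_{>0}^2$ \emph{central} if $|x_1-x_2|\le|\bx|^{2/3}$. The positive and
negative parts of $\xi$ are $\xi_+$ and $\xi_-$, and $\|\xi\|_p$ is its $L^p$
norm. The positive constants $c,C$ depend only on $\mu$ and may differ at each
occurrence.

\subsection{Free energy estimates}\label{s:est}

The theorems follow from the next three statements.

\begin{proposition}[Local fluctuations]\label{p:local}
For $1\le n\le m$,
\[
\big\|(\log G(m+n)-\log G(m))_+\big\|_2\le Cn^{1/3}.
\]
\end{proposition}

\begin{proposition}[Left tail]\label{p:left}
For central $\bx$, we have $\|(\log G(\bx))_-\|_2\le C|\bx|^{1/3}$.
\end{proposition}

\begin{proposition}[Right tail]\label{p:right}
For every $t>0$, we have $\inf_{N\ge1}\pb(\log G(N)\ge tN^{1/3})>0$.
\end{proposition}

\subsection{Stationary inverse-gamma polymer}

For $a<\mu/2$, let $\nu_a$ be the law of $e^{\Psi_0(\mu/2)}$ times an
inverse-gamma variable of shape $\mu/2-a$. Define
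\begin{equation}\label{taylor}
g(a)=\log\frac{\Gamma(\mu/2-a)}{\Gamma(\mu/2)}+a\Psi_0(\mu/2)
=Aa^2+Ba^3+O(a^4),
\end{equation}
where $A=\Psi_1(\mu/2)/2>0$ and $B=-\Psi_2(\mu/2)/6>0$. The function $g$ is
convex with minimum at $0$. Comparing densities gives
\begin{equation}\label{tilt}
w^\lambda\,\nu_a(dw)=e^{g(a+\lambda)-g(a)}\,\nu_{a+\lambda}(dw)
\qquad\text{for }a+\lambda<\mu/2 .
\end{equation}

Put weights with law $\nu_a$ on the positive horizontal axis and weights with
law $\nu_b$ on the positive vertical axis, independent of each other and of
$\{Y_\bz\}$. We generate them from one uniform variable per site, so that they
are nondecreasing in $a$ and $b$. Let $P_a(j)$ and $Q_b(j)$ be the products of
the first $j$ weights on the two axes. For $\bx\in\Z^2_{>0}$ set
\begin{equation}\label{defW}
H_a(\bx)=\sum_{j=1}^{x_1}P_a(j)\wt Z_{(j,1),\bx},\qquad
V_b(\bx)=\sum_{j=1}^{x_2}Q_b(j)\wt Z_{(1,j),\bx},\qquad
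W_{a,b}=H_a+V_b .
\end{equation}
On the axes let $W_{a,b}(j,0)=P_a(j)$ and $W_{a,b}(0,j)=Q_b(j)$. Thus $W_{a,b}$
is the partition function from the origin with these boundary weights, split
according to the first step of the path.

\begin{theorem}[Burke property, {\cite[Theorem 3.3]{S}}]\label{t:burke}
Let $|a|<\mu/2$ and $W=W_{a,-a}$. Attach the ratio $W(\bz)/W(\bz-\e_i)$ to the
edge $\{\bz-\e_i,\bz\}$. Along any down-right path in $\Z^2_{\ge0}$ these
ratios are independent, with law $\nu_a$ on horizontal edges and $\nu_{-a}$ on
vertical edges.
\end{theorem}

Throughout, $\delta$ denotes a number in $(0,\delta_0]$. The constant
$\delta_0<\min\{1/2,\mu/10\}$ depends only on $\mu$ and is small enough for the
applications of \eqref{taylor} below. We often use the inequality
$(v+w)^\lambda\le v^\lambda+w^\lambda$ for $v,w\ge0$ and $0<\lambda\le1$.

\begin{lemma}\label{l:mgf}
For $|a|,|b|<\mu/2$ and $\bx\in\Z^2_{>0}$,
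\begin{equation}\label{exact}
\log\E\big[W_{a,b}(\bx)^{-(a+b)}\big]
=x_1\big(g(-b)-g(a)\big)+x_2\big(g(-a)-g(b)\big).
\end{equation}
If $\bx$ is central and $|a|,|b|\le4\delta$, then
\begin{equation}\label{cubic}
\Big|\log\E\big[W_{a,b}(\bx)^{-(a+b)}\big]+B|\bx|(a^3+b^3)\Big|
\le\tfrac12B|\bx|\delta^3+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=-(a+b)$ and write
$W_{a,b}(\bx)^\lambda=P_a(x_1)^\lambda\,(W_{a,b}(\bx)/W_{a,b}(x_1,0))^\lambda$.
By \eqref{tilt}, the first factor contributes $e^{x_1(g(-b)-g(a))}$ to the
expectation and changes the horizontal parameter to $-b$. After this change,
Theorem \ref{t:burke} shows that the ratio is a product of $x_2$ independent
$\nu_b$ variables. A second use of \eqref{tilt} gives \eqref{exact}.

By \eqref{taylor}, the right side of \eqref{exact} equals
\[
-B|\bx|(a^3+b^3)+A(x_1-x_2)(b^2-a^2)+O(|\bx|\delta^4).
\]
For central $\bx$, the middle term has absolute value at most
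$16A(|\bx|\delta^3)^{2/3}\le\frac14B|\bx|\delta^3+C$. The last term has
absolute value at most $\frac14B|\bx|\delta^3$ when $\delta_0$ is small.
\end{proof}

\subsection{Random walk comparison for the free energy profile}

We compare $G$ with the stationary polymers $W_+=W_{2\delta,-2\delta}$ and
$W_-=W_{-2\delta,2\delta}$.

\begin{lemma}\label{l:compare}
Let $\bx$ be central. With probability at least $1-Ce^{-c|\bx|\delta^3}$, all
$\by\in\Z^2_{>0}$ satisfy
\[
\frac{G(\by)}{G(\bx)}\le
\begin{cases}
2W_+(\by)/W_+(\bx)&\text{if }y_1\ge x_1\text{ and }y_2\le x_2,\\
2W_-(\by)/W_-(\bx)&\text{if }y_1\le x_1\text{ and }y_2\ge x_2.
\end{cases}
\]
\end{lemma}

\begin{proof}
By reflection in the diagonal it is enough to treat the first case. Lemma
\ref{l:mono} gives
\[
\frac{G(\by)}{G(\bx)}\le\frac{H_{2\delta}(\by)}{H_{2\delta}(\bx)}
\le\frac{W_+(\by)}{H_{2\delta}(\bx)},
\]
so the claim holds unless $H_{2\delta}(\bx)<V_{-2\delta}(\bx)$. On that event
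\[
W_{2\delta,-\delta}(\bx)\le2V_{-\delta}(\bx)\le2W_{0,-\delta}(\bx).
\]
Apply Markov's inequality to the power $\delta/2$ of the ratio of the two ends,
then the Cauchy--Schwarz inequality and \eqref{cubic}. The probability of the
event is at most
\[
2^{\delta/2}\Big(\E\big[W_{0,-\delta}(\bx)^{\delta}\big]\,
\E\big[W_{2\delta,-\delta}(\bx)^{-\delta}\big]\Big)^{1/2}
\le C\exp\Big\{\tfrac12\big(\tfrac32-\tfrac{13}2\big)B|\bx|\delta^3\Big\}.
\qedhere
\]
\end{proof}

\section{Local fluctuations}\label{s:local}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $\bx=(m,m)$ and $\by=(m+n,m+n)$. Sort the paths to $\by$ by the step on
which they enter $\bx+\Z^2_{>0}$. For each $U\in\{G,W_+,W_-\}$ this gives
\begin{equation}\label{entry}
\frac{U(\by)}{U(\bx)}
=\sum_{j=1}^n\frac{U(\bx+j\e_1)}{U(\bx)}\,\wt Z_{\bx+(j,1),\by}
+\sum_{j=1}^n\frac{U(\bx+j\e_2)}{U(\bx)}\,\wt Z_{\bx+(1,j),\by}.
\end{equation}
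On the event of Lemma \ref{l:compare}, compare the first sum for $G$ with the
first sum for $W_+$, and the second with the second sum for $W_-$. The result
is
\begin{equation}\label{twostat}
\frac{G(\by)}{G(\bx)}\le2\,\frac{W_+(\by)}{W_+(\bx)}+2\,\frac{W_-(\by)}{W_-(\bx)} .
\end{equation}

The ratios on the right of \eqref{entry} do not involve the weights in
$\bx+\Z^2_{>0}$. Apply Theorem \ref{t:burke} to the path that goes down from
$\bx+n\e_2$ to $\bx$ and then right to $\bx+n\e_1$. It shows that, for
$U=W_\pm$, \eqref{entry} is a copy of \eqref{defW}. Thus
$W_\pm(\by)/W_\pm(\bx)$ has the law of $W_\pm(n)$, and these two laws agree by
reflection. Since $H_{2\delta}\le W_{2\delta,-3\delta}$ and
$V_{-2\delta}\le W_{\delta,-2\delta}$, estimate \eqref{cubic} yields
\[
\E[W_+(n)^\delta]\le\E[W_{2\delta,-3\delta}(n)^\delta]
+\E[W_{\delta,-2\delta}(n)^\delta]\le Ce^{Cn\delta^3}.
\]
By \eqref{twostat} and Markov's inequality, for all $u>0$ and
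$\delta\in(0,\delta_0]$,
\[
\pb\big(\log G(m+n)-\log G(m)\ge u\big)\le Ce^{-cm\delta^3}+Ce^{Cn\delta^3-\delta u}.
\]
Lemma \ref{l:integrate}, with the crude bound \eqref{crude}, converts this into
the stated $L^2$ estimate.
\end{proof}

\section{Proofs of Theorems \ref{t:large} and \ref{t:small}}\label{s:proof}

\subsection{Covariance lower bound}

We use the FKG inequality in Harris's form: two square-integrable,
coordinatewise nondecreasing functions of finitely many independent real random
variables have nonnegative covariance.

\begin{lemma}\label{l:cov}
Let $\omega,\omega'$ be disjoint parts of a finite family of independent real
random variables. Let $S=S(\omega)$ and $D=D(\omega,\omega')$ be
square-integrable and nondecreasing in $\omega$, and suppose that $S\le D$.
Then for every real $t$,
\[
\Cov(S,D)\ge\E[(S-t)_+]\;\E[(t-D)_+].
\]
\end{lemma}

\begin{proof}
Write $S-t=S_1+S_2$ and $D-t=D_1+D_2$, where
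\[
S_1=(S-t)_+,\quad S_2=-(t-S)_+,\quad D_1=(D-t)_+,\quad D_2=-(t-D)_+ .
\]
All four are nondecreasing in $\omega$. Hence
$\Cov(S_i,D_j)=\Cov(S_i,\E[D_j\mid\omega])\ge0$ by FKG, and so
$\Cov(S,D)\ge\Cov(S_1,D_2)$. The ordering $S\le D$ forces $S_1D_2=0$. Therefore
$\Cov(S_1,D_2)=-\E[S_1]\,\E[D_2]$.
\end{proof}

Let $1\le r<N$, $n=\min\{r,N-r\}$ and $F=\log Z_{0,N}$. Define
\[
(S,T)=\begin{cases}
(\log Z_{r,N},\ \log Z_{0,r})&\text{if }r\ge N/2,\\
(\log Z_{0,r},\ \log Z_{r,N})&\text{if }r\le N/2,
\end{cases}
\qquad\text{and}\qquad D=F-T .
\]
When $r=N/2$, either choice is allowed. The variables $S$ and $T$ depend on
disjoint sets of weights, so $D$ is nondecreasing in the weights used by $S$.
Also $S\le D$, because $Z_{0,r}Z_{r,N}\le Z_{0,N}$. Below, $\asymp$ means that
the ratio of the two sides lies between $c$ and $C$.

\begin{proposition}\label{p:key}
We have $\Var D\le Cn^{2/3}$, \ $\Var F\asymp N^{2/3}$, \ and \
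$\Corr(S,F)\asymp(n/N)^{1/3}$.
\end{proposition}

\begin{proof}
In the first case, $D=\log\wt Z_{0,N}-\log\wt Z_{0,N-n}$ has the law of
$\log G(N+1)-\log G(N+1-n)$. In the second case,
\[
D=\big(\log\wt Z_{0,N}-\log\wt Z_{n,N}\big)+\log Y_{(n,n)}-\log Y_{(0,0)},
\]
and the bracket has that same law, by a half-turn of the square $[0,N]^2$. In
both cases Proposition \ref{p:local} gives $\|D_+\|_2\le Cn^{1/3}$.

The variable $S$ has the law of $\log Z_{0,n}$, and
\begin{equation}\label{firststep}
\log Z_{0,n}\ge\log Y_{(1,0)}+\log G(n),
\end{equation}
with independent terms on the right. So $\|S_-\|_2\le Cn^{1/3}$ by Proposition
\ref{p:left}. Since $-S_-\le S\le D\le D_+$, there is a constant $C_0$ with
\[
\|S\|_2\le C_0n^{1/3}\qquad\text{and}\qquad\|D\|_2\le C_0n^{1/3}.
\]

Take $t=(C_0+1)n^{1/3}$. Then $\E[(t-D)_+]\ge t-\E D\ge n^{1/3}$. By
\eqref{firststep} and Proposition \ref{p:right},
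\[
\E[(S-t)_+]\ge n^{1/3}\,\pb(Y_{(1,0)}\ge1)\,
\pb\big(\log G(n)\ge(C_0+2)n^{1/3}\big)\ge cn^{1/3}.
\]
Lemma \ref{l:cov} and the Cauchy--Schwarz inequality now give
\[
cn^{2/3}\le\Cov(S,D)\le C_0n^{1/3}\sqrt{\Var S}\le C_0^2n^{2/3}.
\]
Thus $\Cov(S,F)=\Cov(S,D)\asymp n^{2/3}$ and
$\Var(\log Z_{0,n})=\Var S\asymp n^{2/3}$. Every $n\ge1$ arises from some pair
$(r,N)$, so the last estimate also gives $\Var F\asymp N^{2/3}$. Dividing, we
get $\Corr(S,F)\asymp(n/N)^{1/3}$.
\end{proof}

\subsection{The two regimes}

\begin{proof}[Proof of Theorem \ref{t:large}]
Here $T=\log Z_{0,r}$ and $n=N-r$. Let $\rho=\Corr(T,F)$, which lies in $[0,1]$
by FKG. Since $S$ and $T$ are uncorrelated, Bessel's inequality gives the first
step in
\[
\Corr(S,F)^2\le1-\rho^2=\min_{\lambda\in\mathbb R}\frac{\Var(F-\lambda T)}{\Var F}
\le\frac{\Var D}{\Var F}.
\]
(The other two steps are as in \cite{BG,BSS}.) By Proposition \ref{p:key},
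$1-\rho^2\asymp(n/N)^{2/3}$. As $1\le1+\rho\le2$, also
$1-\rho\asymp(n/N)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
This is the last assertion of Proposition \ref{p:key}, with $S=\log Z_{0,r}$
and $n=r$.
\end{proof}

\section{Bounds for the two tails}\label{s:tails}

Both tail estimates pass from $H_a$ to $G$. We first show that only the first
$O(\delta|\bx|)$ terms of $H_a(\bx)$ matter.

\begin{lemma}\label{l:trunc}
There is a constant $K\ge1$ with the following property. Let $\bx$ be central,
$a\le\delta$, and $k=\min\{x_1,\lceil K\delta|\bx|\rceil\}$. Then
\[
H_a(\bx)\le|\bx|\max_{1\le j\le k}P_a(j)\wt Z_{(j,1),\bx}+R,
\qquad\text{where }R\ge0\text{ and }\E[R^{2\delta}]\le Ce^{-|\bx|\delta^3}.
\]
\end{lemma}

\begin{proof}
Let $R$ be the sum of the terms with $j>k$ in the definition of $H_a(\bx)$. We
may assume $k<x_1$, since otherwise $R=0$. Raise the parameter of the first $k$
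horizontal boundary weights to $\delta$, and that of the later ones to
$2\delta$. This bounds $R$ by $P_\delta(k)$ times an independent copy of
$H_{2\delta}(\bx-k\e_1)$. Since $H_{2\delta}\le W_{2\delta,-4\delta}$, formulas
\eqref{tilt} and \eqref{exact} give
\[
\E[R^{2\delta}]\le e^{k(g(3\delta)-g(\delta))}\,e^{-k(g(4\delta)-g(2\delta))}\,
\E\big[W_{2\delta,-4\delta}(\bx)^{2\delta}\big].
\]
By \eqref{taylor},
$g(4\delta)-g(2\delta)-g(3\delta)+g(\delta)=4A\delta^2+O(\delta^3)\ge A\delta^2$.
With \eqref{cubic}, the right side is therefore at most
$Ce^{(C-AK)|\bx|\delta^3}$, where $C$ does not depend on $K$. Choose $K$ large.
\end{proof}

\subsection{Upper bound for the left tail}

\begin{proof}[Proof of Proposition \ref{p:left}]
By Lemma \ref{l:integrate} with $m=n=|\bx|$ and by \eqref{crude}, it is enough
to show that for all $u>0$ and $\delta\in(0,\delta_0]$,
\begin{equation}\label{leftgoal}
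\pb(G(\bx)\le e^{-u})\le Ce^{-c|\bx|\delta^3}+Ce^{C|\bx|\delta^3-\delta u}.
\end{equation}
We may thus discard events of probability at most $Ce^{-c|\bx|\delta^3}$. One
such event is $\{W_{\delta,\delta}(\bx)<4\}$, because \eqref{cubic} gives
$\E[W_{\delta,\delta}(\bx)^{-2\delta}]\le Ce^{-B|\bx|\delta^3}$. Outside it,
$H_\delta(\bx)\ge2$ or $V_\delta(\bx)\ge2$. By reflection it remains to bound
$\pb(H_\delta(\bx)\ge2,\ G(\bx)\le e^{-u})$.

Apply Lemma \ref{l:trunc} with $a=\delta$ and discard $\{R\ge1\}$. What is left
is at most
\[
\pb\Big(|\bx|\max_{1\le j\le k}P_\delta(j)\,
\frac{\wt Z_{(j,1),\bx}}{G(\bx)}\ge e^u\Big)
=\pb\Big(|\bx|\max_{1\le j\le k}P'(j)\,
\frac{G(\bx-(j-1)\e_1)}{G(\bx)}\ge e^u\Big).
\]
Here $P'$ is a copy of $P_\delta$ independent of everything else, and the
equality comes from a half-turn of the rectangle $[1,x_1]\times[1,x_2]$.
Discard the exceptional event of Lemma \ref{l:compare}. The last event then
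implies
\[
\max_{1\le j\le k}M_j\ge(2|\bx|)^{-\delta}e^{\delta u},
\qquad\text{where }
M_j=\Big(P'(j)\,\frac{W_-(\bx-(j-1)\e_1)}{W_-(\bx)}\Big)^{\delta}.
\]
By Theorem \ref{t:burke}, the variables $M_1,M_2/M_1,\dots,M_k/M_{k-1}$ are
independent. By \eqref{tilt}, the first has mean $e^{g(2\delta)-g(\delta)}$ and
the others have mean $e^{g(2\delta)-g(\delta)+g(-3\delta)-g(-2\delta)}$. These
means lie in $[1,e^{C\delta^2}]$. So $(M_j)$ is a submartingale, and Doob's
inequality bounds the remaining probability by
$(2|\bx|)^\delta e^{Ck\delta^2-\delta u}$. Finally,
$k\delta^2\le K|\bx|\delta^3+1$ and
$\delta\log|\bx|\le3\delta|\bx|^{1/3}\le|\bx|\delta^3+2$. This proves
\eqref{leftgoal}.
\end{proof}

\subsection{Lower bound for the right tail}\label{s:right}

Lemma \ref{l:mgf} shows that $W_{-\delta,-\delta}$ has a large moment of order
$2\delta$. We check that the boundary contributes little to this moment, so
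that the bulk must be responsible for it.

\begin{proof}[Proof of Proposition \ref{p:right}]
Let $s\ge5K$ be large. The constants $c,C$ will not depend on $s$. Put
\[
\delta=s^2N^{-1/3},\qquad n=\lceil N/s^3\rceil,\qquad \ell=N-n,\qquad
k=\lceil2K\delta n\rceil .
\]
For all $N$ above a threshold $N_0(s)$,
\begin{equation}\label{params}
\delta\le\min\{\delta_0,s^{-3}\},\quad n\delta^3\ge s^3,\quad
k\delta^2\le5Ks^3,\quad k\le N^{2/3}\le n\le N/2,\quad(2n)^{2\delta}\le2 .
\end{equation}
Let $G_*=\max_{1\le j\le k}\wt Z_{(j,1),n}$, and let $j_*$ be the first
maximizer.

\smallskip
\emph{Step 1: removing the boundary.}
By \eqref{cubic}, $\E[W_{-\delta,-\delta}(n)^{2\delta}]\ge ce^{3Bs^3}$. The two
summands $H_{-\delta}(n)$ and $V_{-\delta}(n)$ have the same law. Lemma
\ref{l:trunc} and the independence of boundary and bulk therefore give
\begin{equation}\label{split}
ce^{3Bs^3}\le\E[H_{-\delta}(n)^{2\delta}]
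\le2\,\E\Big[\max_{1\le j\le k}P_{-\delta}(j)^{2\delta}\Big]\,\E[G_*^{2\delta}]+C .
\end{equation}
The process $P_{-\delta}(j)^{2\delta}$ is a submartingale, because its
independent factors have mean $e^{g(\delta)-g(-\delta)}\ge1$ by \eqref{taylor}.
Doob's $L^p$ inequality with $p=1+s^{-3}$ gives
\[
\E\Big[\max_{1\le j\le k}P_{-\delta}(j)^{2\delta}\Big]
\le(1+s^3)\exp\Big\{\frac kp\big(g((2p-1)\delta)-g(-\delta)\big)\Big\}\le Cs^3 .
\]
Indeed, by \eqref{taylor} and \eqref{params} the exponent is at most
$Ck\delta^2(s^{-3}+\delta)\le C$. For large $s$, \eqref{split} now yields
$\E[G_*^{2\delta}]\ge e^{2Bs^3}$.

\smallskip
\emph{Step 2: stepping back to a single point.}
The variable $\wt Z_{1-\ell,n}$ has the law of $G(N)$, and
\[
\wt Z_{1-\ell,n}\ge\wt Z_{1-\ell,(j_*,0)}\,G_* .
\]
For each fixed $j\le k$, the variable $\wt Z_{1-\ell,(j,0)}$ is independent of
$(j_*,G_*)$ and has the law of $G(\ell+j,\ell)$. The point $(\ell+j,\ell)$ is
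central, since $j\le N^{2/3}\le(2\ell)^{2/3}$. By Jensen's inequality and
Proposition \ref{p:left},
\[
\E[G(\ell+j,\ell)^{2\delta}]\ge e^{-C\delta N^{1/3}}=e^{-Cs^2}.
\]
Conditioning on $(j_*,G_*)$, we conclude that for large $s$,
\[
\E[G(N)^{2\delta}]\ge e^{2Bs^3-Cs^2}\ge2e^{Bs^3}.
\]

\smallskip
\emph{Step 3: the second moment.}
We have $P_{-2\delta}(1)\,G(N)\le W_{-2\delta,-2\delta}(N)$. The two factors on
the left are independent, and
$\E[P_{-2\delta}(1)^{4\delta}]=e^{g(2\delta)-g(-2\delta)}\ge c$. So
\eqref{cubic} gives $\E[G(N)^{4\delta}]\le Ce^{CN\delta^3}=Ce^{Cs^6}$. By the
Paley--Zygmund inequality,
\[
\pb\big(\log G(N)\ge\tfrac12BsN^{1/3}\big)
=\pb\big(G(N)^{2\delta}\ge e^{Bs^3}\big)\ge ce^{-Cs^6}
\qquad\text{for }N\ge N_0(s).
\]
Given $t$, fix a large $s\ge2t/B$. For each of the finitely many $N<N_0(s)$,
the probability in the proposition is positive because the weights are
unbounded.
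\end{proof}

\appendix

\section{Monotonicity for the polymer model}

The next lemma is a standard deterministic comparison; compare
\cite[Appendix C]{BSS}.

\begin{lemma}\label{l:mono}
On $\Z^2_{>0}$, the ratio $h(\bx)=H_a(\bx)/G(\bx)$ is nondecreasing in $x_1$
and nonincreasing in $x_2$.
\end{lemma}

\begin{proof}
On the first column, $h=P_a(1)$ is constant. On the first row,
$h(x_1,1)=\sum_{j\le x_1}P_a(j)/\prod_{i<j}Y_{(i,1)}$ is increasing. For
$x_1,x_2\ge2$, both $H_a$ and $G$ satisfy
$U(\bx)=Y_\bx(U(\bx-\e_1)+U(\bx-\e_2))$. Hence $h(\bx)$ is a convex combination
of $h(\bx-\e_1)$ and $h(\bx-\e_2)$. By induction on $|\bx|$ we have
$h(\bx-\e_1)\le h(\bx-\e_1-\e_2)\le h(\bx-\e_2)$, and therefore
$h(\bx-\e_1)\le h(\bx)\le h(\bx-\e_2)$.
\end{proof}

\section{From tail bounds to second moments}

At most $2^{|\bx|}$ paths contribute to $G(\bx)$, so
$|\log G(\bx)|\le|\bx|\log2+\sum_{(1,1)\le\bz\le\bx}|\log Y_\bz|$. In
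particular,
\begin{equation}\label{crude}
\|\log G(\bx)\|_4\le C|\bx|^2 .
\end{equation}

\begin{lemma}\label{l:integrate}
Let $L\ge1$ and $1\le n\le m$. Suppose that $\|\xi\|_4\le Lm^2$ and
\[
\pb(\xi\ge u)\le Le^{-m\delta^3/L}+Le^{Ln\delta^3-\delta u}
\qquad\text{for all }u>0\text{ and }\delta\in(0,\delta_0].
\]
Then $\|\xi_+\|_2\le C'n^{1/3}$, where $C'$ depends only on $L$ and $\delta_0$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $L$ and $\delta_0$. Take
$\delta=\min\{\delta_0,\sqrt{u/(2Ln)}\}$, so that $Ln\delta^3\le\delta u/2$.
Considering the two possible values of $\delta$, and using $m\ge n$, we get
\[
\pb(\xi\ge u)\le C\big(e^{-c(u/n^{1/3})^{3/2}}+e^{-cu}+e^{-cm}\big).
\]
Consequently
\[
\E[\xi_+^2]\le\int_0^{m^4}2u\,\pb(\xi\ge u)\,du+m^{-8}\,\E[\xi^4]
\le C\big(n^{2/3}+1+m^8e^{-cm}\big)+L^4\le Cn^{2/3}.\qedhere
\]
\end{proof}

\end{document}
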